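# Training Wide Softplus Networks to Global Optimality Using the Wasserstein Gradient Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Training an infinitely wide two-layer network amounts to running a Wasserstein gradient flow. The standard optimality theorems for this flow are conditional: they assume that the distribution of the neurons converges, and conclude that its limit is optimal. We remove this assumption for softplus and related smoothed rectifiers, with both layers trained and with neither noise nor regularization. For any finite set of inputs in convex position, for instance on a sphere, and any smooth convex loss, the training loss tends to its infimum. The initialization may have any scale, but its tails must match the tail of the activation. This covers softplus with Laplace initialization and the Gaussian-smoothed rectifier with Gaussian initialization. For softplus with Gaussian initialization we fall short of an unconditional result. There we weaken the convergence assumption to a growth bound $O(t/\log^3t)$ on the second moment, which is always $o(t)$.

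## 1 Introduction

The mean-field limit is a basic model of neural network training in which the features move substantially (Mei et al., 2018; Chizat and Bach, 2018; Sirignano and Spiliopoulos, 2020; Rotskoff and Vanden-Eijnden, 2022). In this limit the loss becomes a convex function of the distribution of the neurons. However, training moves that distribution by transport, and the loss is not convex along transport paths. Whether training reaches the optimal value has therefore remained a central question. This work answers it for a class of smooth activations.

Consider inputs $x_1,\dots,x_N\in\mathbb R^d$, and write $u_i=(x_i,1)$ to account for a bias. A neuron is a pair $\theta=(a,w)\in\Theta=\mathbb R^k\times\mathbb R^{d+1}$. Given an activation $\sigma$, a distribution $\rho$ on $\Theta$ produces the predictions
$$
f(\rho)=\int\phi\,\mathrm d\rho\in\mathbb R^{kN},\qquad \phi(\theta)=\big(a\,\sigma(\langle w,u_i\rangle)\big)_{1\le i\le N}.
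$$
The training loss is $L(\rho)=\ell(f(\rho))$, where $\ell$ is a convex function that encodes the labels. The question is whether the Wasserstein gradient flow $(\rho_t)_{t\ge0}$ of $L$ satisfies
$$
\lim_{t\to\infty}L(\rho_t)=\inf\ell. \tag{1.1}
$$

Chizat and Bach (2018) proved, under homogeneity and regularity assumptions, that if $\rho_t$ converges in the Wasserstein distance $W_2$, then its limit is a global minimizer. For ReLU networks, Wojtowytsch (2020) replaced convergence of $\rho_t$ by convergence of the potential that drives it. Recently, Petit et al. (2026) extended the theory to softplus and many other non-homogeneous activations, for sub-Gaussian initializations with full support. Their theorems again assume that the flow converges in $W_2$.

Guarantees without a convergence assumption are known in other regimes. One can add noise (Mei et al., 2018; Nitanda et al., 2022; Chizat, 2022), or scale the model so that the features barely move (Du et al., 2019; Chizat et al., 2019). One can also start near the target (Chizat et al., 2026). Closest to our setting, Chen et al. (2022) allow the features to move, but for two-layer networks they require linearly independent inputs. This bounds the sample size by the dimension.

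In this work, we prove (1.1) for softplus-type activations and inputs in convex position. The sample size, the labels and the scale of the initialization are arbitrary, and nothing is assumed about the trajectory. To our knowledge, this is the first such result for a smooth non-homogeneous activation with both layers trained.

The conditional theorems rest on an escape argument: near a suboptimal limit, a set of particles of positive mass is trapped and grows without bound. This argument is due to Chizat and Bach (2018), and Yan et al. (2024) give a version with geometric growth of mass for Gaussian mixtures. We use it too. It needs convergence because the trapped mass may be arbitrarily small, so the trap must last arbitrarily long. We make both quantities explicit. If the loss stalls, then neurons that start far in the inactive region supply a mass $T^{-O(1)}$ at suitable times before $T$. Exponential growth then needs only a time $O(\log T)$. Hardy's inequality shows that the trap lasts just long enough.

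## 2 Mean-field two-layer networks

The first variation of $L$ at $\rho$ is $\theta\mapsto\langle\nabla\ell(f(\rho)),\phi(\theta)\rangle$. The gradient flow is therefore
$$
\partial_t\rho_t=\operatorname{div}(\rho_t\nabla g_t),\qquad g_t(\theta)=\sum_{j=1}^N\langle a,r_j(t)\rangle\,\sigma(\langle w,u_j\rangle),\qquad r(t)=\nabla\ell(f(\rho_t)). \tag{2.1}
$$
We call $r_j(t)\in\mathbb R^k$ the residual at the $j$-th input. We interpret (2.1) through its characteristics. A *gradient flow* is a curve satisfying (2.1) for which $r$ is continuous and $\rho_t=(X_t)_\#\rho_0$, where $X_t$ is the flow map of $\dot\theta_t=-\nabla g_t(\theta_t)$.

The following assumptions are in force throughout.

**Assumption 1** (Loss and inputs). The function $\ell:\mathbb R^{kN}\to\mathbb R$ is convex, bounded below, and has a Lipschitz gradient. No input $x_i$ lies in the convex hull of the others.

The square, logistic and softmax cross-entropy losses qualify, with any labels. The condition on the inputs holds whenever they are distinct and have equal norms. Any set of distinct inputs satisfies it after the coordinate $\|x_i\|^2$ is appended.

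**Assumption 2** (Activation). The function $\sigma\in C^2(\mathbb R)$ is convex, $\sigma(z)\ge\max\{z,0\}$, $0<\sigma'\le1$, and $\sigma''$ is bounded. There are $\alpha\ge1$ and $c,C>0$ such that, for all $z\le0$,
$$
ce^{-C|z|^\alpha}\le\sigma'(z)\le Ce^{-c|z|^\alpha},\qquad \sigma(z)\le C\sigma'(z),\qquad \sigma''(z)\le C(1+|z|)^{\alpha-1}\sigma'(z).
$$

Softplus, $\sigma(z)=\log(1+e^z)$, satisfies this with $\alpha=1$. The Gaussian-smoothed rectifier, $\sigma(z)=\mathbb E\max\{z+Z,0\}$ with $Z\sim\mathcal N(0,1)$, satisfies it with $\alpha=2$ by the usual bounds on the Mills ratio.

**Assumption 3** (Initialization). The distribution $\rho_0$ has a finite second moment. For some $\beta\ge\alpha$ and $c,C>0$, it dominates the measure $c\exp(-C\|\theta\|^\beta)\,\mathrm d\theta$.

Independent Laplace or logistic coordinates of any scale allow every $\beta\ge1$. Independent Gaussian coordinates of any positive variance allow every $\beta\ge2$.

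The next theorem records the basic properties of the flow. Its proof is in Appendices A and C.

**Theorem 1.** *The following properties hold.*

1. *(Existence) A gradient flow started from $\rho_0$ exists for all $t\ge0$.*
2. *(A priori bounds) Along any such flow, $L(\rho_t)$ is nonincreasing and $\int\|\theta\|^2\mathrm d\rho_t=o(t)$.*

We do not need uniqueness, since our results apply to every gradient flow started from $\rho_0$.

**Notation.** Norms are Euclidean, and $z_\pm=\max\{\pm z,0\}$. The pushforward of $\rho$ by $X$ is $X_\#\rho$. The letters $c,C$ denote positive constants that depend only on $\sigma$, $\ell$, $\rho_0$ and the inputs, and may change between occurrences. The threshold implicit in "for large $T$" has the same dependence.

## 3 Global convergence of the gradient flow

### 3.1 Matching tails

Our main result concerns the case $\beta=\alpha$. Only the exponents need to agree: the constants in Assumptions 2 and 3 may be unrelated. The proof is in Appendix B.

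**Theorem 2** (Convergence to the infimum). *Suppose that $\beta=\alpha$. Then every gradient flow started from $\rho_0$ satisfies $L(\rho_t)\to\inf\ell$. More precisely, for all $y\in\mathbb R^{kN}$ and $t\ge16$,*
$$
L(\rho_t)\le\ell(y)+\frac{C(1+\|y\|)}{(\log\log t)^{1/(\alpha+5)}}. \tag{3.1}
$$

For the square loss, the predictions thus converge to the labels. For the cross-entropy loss with class labels, every training point is classified correctly after a finite time. The theorem does not assert that $\rho_t$ converges. In the second example it cannot converge in $W_2$, because the infimum is not attained. We do not expect the rate in (3.1) to be sharp.

### 3.2 Finitely many neurons

A network of width $m$ is trained by the system
$$
\dot\theta^{(l)}_t=-m\,\nabla_{\theta^{(l)}}\,\ell\Big(\frac1m\sum_{j=1}^m\phi(\theta_t^{(j)})\Big),\qquad 1\le l\le m, \tag{3.2}
$$
where $\theta_0^{(1)},\theta_0^{(2)},\dots$ are drawn independently from $\rho_0$. Let $\rho^m_t$ be the empirical distribution of these $m$ neurons. The following result is proved in Appendix C.

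**Theorem 3** (Particle gradient flow). *The system (3.2) has a unique global solution. If $\beta=\alpha$, then almost surely*
$$
\lim_{m\to\infty}\ \lim_{t\to\infty}L(\rho^m_t)=\inf\ell .
$$

### 3.3 Lighter tails

When $\beta>\alpha$, fewer neurons start far in the inactive region, and our argument loses a power of $\log t$.

**Theorem 4** (Convergence under a growth condition). *Let $p=\beta/\alpha$. If a gradient flow started from $\rho_0$ satisfies*
$$
\int\|\theta\|^2\,\mathrm d\rho_t=O\big(t/(\log t)^{2p-1}\big)\qquad\text{as }t\to\infty, \tag{3.3}
$$
*then $L(\rho_t)\to\inf\ell$.*

For softplus with Gaussian initialization, (3.3) reads $O(t/\log^3t)$. Convergence in $W_2$, as assumed by Petit et al. (2026), implies that the second moment is bounded. For the data of Assumption 1, Theorem 4 thus weakens their hypothesis to one that is within a logarithmic factor of the bound in Theorem 1.

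## 4 Discussion

We have shown that the mean-field gradient flow reaches the infimum of the training loss for softplus-type activations, inputs in convex position, and initializations with matching tails. Several cases remain open. The first is to remove (3.3) for softplus with Gaussian initialization. The second is to treat inputs that are not in convex position, where a neuron cannot always be activated by one prescribed input alone. Finally, our proof does not cover GELU or SiLU, whose derivatives vanish at a point that an inactive neuron would have to cross. Nor does it cover bounded activations, for which the output weights cannot grow exponentially.

## A Preliminaries

Assumption 2 gives
$$
\|\phi(\theta)\|\le C(1+\|\theta\|^2),\qquad \|\nabla\phi(\theta)\|\le C(1+\|\theta\|). \tag{A.1}
$$
It also gives, for all $z\in\mathbb R$,
$$
0\le\sigma(z)-z\sigma'(z)\le\sigma(0), \tag{A.2}
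$$
$$
\sigma(z)\le C(1+z_+)\sigma'(z),\qquad \sigma''(z)\le C(1+z_-)^{\alpha-1}\sigma'(z). \tag{A.3}
$$
The lower bound in (A.2) follows from $\sigma(z)\ge z_+\ge z\sigma'(z)$, and the upper bound from convexity. For $z\ge0$, (A.3) follows from $\sigma'(z)\ge\sigma'(0)>0$.

By Assumption 1 and strict separation, for each $i$ there is $v_i\in\mathbb R^{d+1}$ with
$$
\langle v_i,u_i\rangle=0,\qquad\langle v_i,u_j\rangle\le-1\quad(j\ne i). \tag{A.4}
$$

For any continuous $r$, the field $\nabla g_t$ is $C^1$ in $\theta$ and has linear growth. Hence $X_t$ is a $C^1$ diffeomorphism of $\Theta$, and $\|X_t(\theta)\|/(1+\|\theta\|)$ is bounded on bounded time intervals.

Along a gradient flow, define
$$
M(t)=\int(1+\|\theta\|^2)\,\mathrm d\rho_t,\qquad D(t)=\int\|\nabla g_t\|^2\,\mathrm d\rho_t,\qquad G(t)=\int_0^t\sqrt{D(s)}\,\mathrm ds .
$$

**Lemma 1** (Energy estimates). *We have $\frac{\mathrm d}{\mathrm dt}L(\rho_t)=-D(t)$ and $\int_0^\infty D\le C$. There is a constant $B\ge1$ such that $\|r(t)\|\le B$ for all $t$. The function $r$ is locally Lipschitz, and*
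$$
\sqrt{M(t)}\le\sqrt{M(0)}+G(t),\qquad M(t)\le C(1+t),\qquad \|\dot r(t)\|\le C\sqrt{M(t)D(t)}\ \ \text{a.e.} \tag{A.5}
$$
*The lemma holds for every initialization with a finite second moment, and its constants depend on the initialization only through an upper bound on $M(0)$.*

*Proof.* By (A.1) we may differentiate $f(\rho_t)=\int\phi\circ X_t\,\mathrm d\rho_0$ under the integral. This gives
$$
\tfrac{\mathrm d}{\mathrm dt}f(\rho_t)=-\int(\nabla\phi)\,\nabla g_t\,\mathrm d\rho_t,
$$
where $\nabla\phi$ is the Jacobian matrix. Taking the inner product with $r(t)$ yields $\frac{\mathrm d}{\mathrm dt}L(\rho_t)=-D(t)$. Hence $\int_0^\infty D\le L(\rho_0)-\inf\ell$.

If $\nabla\ell$ is $\Lambda$-Lipschitz, then $\|\nabla\ell\|^2\le2\Lambda(\ell-\inf\ell)$, which bounds $r$. Cauchy–Schwarz gives $\|\frac{\mathrm d}{\mathrm dt}f(\rho_t)\|\le C\sqrt{MD}$, and hence the bound on $\dot r$. The first inequality in (A.5) is Minkowski's inequality in $L^2(\rho_0)$. The second follows from $G(t)^2\le t\int_0^\infty D$. ∎

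For every fixed $s\le t$ we have $G(t)\le G(s)+(t\int_s^\infty D)^{1/2}$. Thus $G(t)=o(\sqrt t)$, which proves part 2 of Theorem 1.

## B Convergence theory (Proof of Theorems 2 and 4)

We derive both theorems from a single estimate. Let $p=\beta/\alpha$, and define the cumulative residual and the total variation of the residual by
$$
R(T)=\int_0^Tr(t)\,\mathrm dt,\qquad V(T)=\int_0^T\|\dot r(t)\|\,\mathrm dt .
$$

**Proposition 1.** *For large $T$,*
$$
\max_{1\le i\le N}\frac{\|R_i(T)\|}{T}\le C\Big(\frac{V(T)(\log T)^p}{T}\Big)^{1/(\beta+5)}+\frac{C}{(\log T)^{1/(3\alpha)}}. \tag{B.1}
$$

The cumulative residual controls the loss.

**Lemma 2.** *For all $y\in\mathbb R^{kN}$ and $T>0$, we have $L(\rho_T)\le\ell(y)+(C+\|y\|\,\|R(T)\|)/T$.*

*Proof.* Along a characteristic, $\frac{\mathrm d}{\mathrm dt}\|a_t\|^2=-2g_t(\theta_t)$, because $g_t$ is linear in $a$. Since $\int g_t\,\mathrm d\rho_t=\langle r(t),f(\rho_t)\rangle$, we obtain
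$$
\int_0^T\langle r(t),f(\rho_t)\rangle\,\mathrm dt\le\frac12\int\|a\|^2\,\mathrm d\rho_0 .
$$
For $t\le T$, monotonicity of the loss and convexity of $\ell$ give
$$
L(\rho_T)-\ell(y)\le L(\rho_t)-\ell(y)\le\langle r(t),f(\rho_t)-y\rangle .
$$
Integrating over $[0,T]$ proves the claim. ∎

Here is the idea behind Proposition 1. Suppose that $\|R_i(T)\|=\delta T$ with $\delta$ too large.

- We find a time $t_0$ before which $r_i$ has pointed in one direction on average, and after which $r$ stays nearly constant for a while.
- We place a ball of neurons at time $t_0$ that are active on the $i$-th input only. Run backward in time, they retreat into the inactive region, but only to distance $O((\log T)^{1/\alpha})$. This bounds their mass from below.
- Run forward in time, the same neurons grow exponentially. They eventually violate $M(t)\le C(1+t)$.

The three steps are the next three lemmas. The first is a variant of the lemma of Pliss (1972).

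**Lemma 3** (Choice of time). *Let $e\in\mathbb R^k$ be a unit vector with $\langle e,R_i(T)\rangle=-\delta T$, where $0<\delta\le B$. Let $\tau,\eta>0$ satisfy*
$$
8B\tau\big(1+V(T)/\eta\big)<\delta T. \tag{B.2}
$$
*Then there is $t_0\in(0,T-\tau]$ such that $\int_{t_0}^{t_0+\tau}\|\dot r\|\le\eta$ and*
$$
\int_t^{t_0}\langle e,r_i(s)\rangle\,\mathrm ds\le-\frac\delta2(t_0-t)\qquad\text{for all }t\in[0,t_0]. \tag{B.3}
$$

**Lemma 4** (Mass of newly active neurons). *There are constants $c_0\in(0,B^{-2}]$ and $C_0$ with the following property for large $T$. Let $1/\log T\le\delta\le B$ and $0<t_0\le T$, and suppose that (B.3) holds for some $i$ and some unit vector $e$. Then there is a compact set $\Gamma\subset\Theta$ with*
$$
\rho_{t_0}(\Gamma)\ge\exp\big(-C_0\delta^{-\beta}(\log T)^p\big),
$$
*on which $\|\theta\|\ge(\log T)^{1/\alpha}/\delta$ and $g_{t_0}(\theta)\le-2c_0\delta^2\|\theta\|^2$.*

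**Lemma 5** (Amplification). *There is a constant $C_1\ge1$ with the following property. Let $0<\gamma\le1$, and let $(\theta_t)$ be a characteristic such that*
$$
g_{t_0}(\theta_{t_0})\le-2\gamma\|\theta_{t_0}\|^2,\qquad\|\theta_{t_0}\|\ge\frac{3C_1}{\gamma^2},\qquad\int_{t_0}^{t_0+\tau}\|\dot r\|\le\frac{\gamma}{3C_1}.
$$
*Then $\|\theta_{t_0+\tau}\|\ge e^{\gamma\tau}\|\theta_{t_0}\|$.*

### B.1 Proof of Lemma 3

Set $S(t)=-\langle e,R_i(t)\rangle-\delta t/2$ and $S^*(t)=\max_{[0,t]}S$. Both functions are $2B$-Lipschitz and vanish at $0$. Moreover, $S^*(T)\ge\delta T/2$.

Divide $[0,T]$ into blocks $[j\tau,(j+1)\tau]\cap[0,T]$, where $0\le j<T/\tau$. Call block $j$ good if
$$
(j+2)\tau\le T\qquad\text{and}\qquad\int_{j\tau}^{(j+2)\tau}\|\dot r\|\le\eta .
$$
At most $2+2V(T)/\eta$ blocks are not good. The total increase of $S^*$ on those blocks is at most $4B\tau(1+V(T)/\eta)$, which is less than $\delta T/2$ by (B.2).

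Hence $S^*$ increases strictly on some good block $j$. Let $t_0$ maximize $S$ on that block. Then $t_0>0$ and $S(t_0)=S^*(t_0)$, which is (B.3). Finally, $[t_0,t_0+\tau]\subset[j\tau,(j+2)\tau]$, which gives the remaining assertions. ∎

### B.2 Proof of Lemma 4

Write $\kappa=\|u_i\|^2\ge1$, and let $P$ be the orthogonal projection onto $u_i^\perp$. We track a characteristic through $a_t$, $Pw_t$ and $z_t=\langle w_t,u_i\rangle$.

**Step 1: choosing the scales.** Put
$$
h=(\log T)^{1/\alpha},\qquad b=K_1h,\qquad\zeta=K_2h,\qquad\lambda=K_3\zeta/\delta,
$$
where the constants $K_1,K_2,K_3$ do not depend on $T$, $\delta$ or $t_0$. By Assumption 2, we can choose $K_1\ge1$ and then $A>0$ so that, for large $T$,
$$
\sigma'(-b/2)\le T^{-2},\qquad\sigma'(-b)\ge T^{-A}. \tag{B.4}
$$
We then choose $K_2\ge K_1$ so that, for large $T$,
$$
\sigma(z)+\sigma'(z)+\sigma''(z)\le T^{-A-4}\qquad\text{for all }z\le-\zeta. \tag{B.5}
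$$
The constant $K_3\ge8B$ is fixed in Step 3. Note that $\zeta\le\lambda\le C(\log T)^2$.

Let $K_0=1+5\max_j\|u_j\|$ and $w^*=\zeta(K_0v_i+u_i/\kappa)$. Define
$$
\Gamma=\{(a,w):\ \|a-\lambda e\|\le1,\ \|w-w^*\|\le1\},
$$
$$
\mathcal U=\Big\{(a,w):\ \|a-\lambda e\|\le\frac{\lambda\delta}{4B},\ \ \|Pw-K_0\zeta v_i\|\le2,\ \ -b\le\langle w,u_i\rangle\le3\zeta\Big\}.
$$
For large $T$ we have $\langle w,u_i\rangle\in[\zeta/2,2\zeta]$ on $\Gamma$, and $\Gamma$ lies in the interior of $\mathcal U$. On $\mathcal U$ we have $\|a\|\le2\lambda$ and $\|\theta\|\le C\lambda$. By (A.4), we also have on $\mathcal U$
$$
\langle w,u_j\rangle\le-K_0\zeta+2\|u_j\|+3\zeta\|u_j\|\le-\zeta\qquad(j\ne i).
$$
By (B.5), the terms $j\ne i$ therefore contribute at most $T^{-A-3}$ to each of $g_t$, $\nabla g_t$ and $\Delta g_t$ on $\mathcal U$. Inside $\mathcal U$, a characteristic thus satisfies
$$
\dot a=-\sigma(z)\,r_i+\varepsilon_a,\qquad\dot w=-\langle a,r_i\rangle\,\sigma'(z)\,u_i+\varepsilon_w,\qquad\|\varepsilon_a\|,\|\varepsilon_w\|\le T^{-A-3}. \tag{B.6}
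$$

**Step 2: the backward motion of $z_t$.** Take a characteristic with $\theta_{t_0}\in\Gamma$. Let $t_1\ge0$ be the smallest time such that $\theta_t\in\mathcal U$ for all $t\in[t_1,t_0]$. Define
$$
F(z)=\int_z^{z_{t_0}}\frac{\mathrm d\xi}{\sigma'(\xi)},
$$
which is a decreasing bijection of $\mathbb R$. By (B.6), for $t\in[t_1,t_0]$,
$$
F(z_t)=-\kappa\int_t^{t_0}\langle a_s,r_i(s)\rangle\,\mathrm ds+\int_t^{t_0}\frac{\langle\varepsilon_w,u_i\rangle}{\sigma'(z_s)}\,\mathrm ds .
$$
By (B.4), the last integrand has absolute value at most $1$ for large $T$. By (B.3) and the bound on $\|a-\lambda e\|$ in $\mathcal U$,
$$
-\int_t^{t_0}\langle a_s,r_i(s)\rangle\,\mathrm ds\ge\Big(\frac{\lambda\delta}2-\frac{\lambda\delta}4\Big)(t_0-t).
$$
Set $\nu=\lambda\delta/8=K_3\zeta/8\ge1$. For large $T$ we obtain
$$
\nu(t_0-t)\le F(z_t)\le(2\kappa B\lambda+1)T<T^2. \tag{B.7}
$$
On the other hand, (B.4) gives $F(-b)\ge(b/2)T^2\ge T^2$. Hence
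$$
-b<z_t\le z_{t_0}\le2\zeta\qquad(t_1\le t\le t_0). \tag{B.8}
$$

Now let $\bar z_t=F^{-1}(\nu(t_0-t))$. Then $z_t\le\bar z_t$ by (B.7), and $\frac{\mathrm d}{\mathrm dt}\bar z_t=\nu\sigma'(\bar z_t)$. Since $\sigma'$ is nondecreasing,
$$
\int_{t_1}^{t_0}\sigma'(z_t)\,\mathrm dt\le\int_{t_1}^{t_0}\sigma'(\bar z_t)\,\mathrm dt=\frac{\bar z_{t_0}-\bar z_{t_1}}{\nu}\le\frac{2\zeta+b}{\nu}\le\frac{24}{K_3}. \tag{B.9}
$$

**Step 3: the characteristic stays in $\mathcal U$.** By (A.3) and (B.8), we have $\sigma(z_t)\le C\zeta\sigma'(z_t)$. Thus (B.6) and (B.9) yield
$$
\|a_t-\lambda e\|\le2+C'\zeta/K_3,\qquad\|Pw_t-K_0\zeta v_i\|\le1+T^{-2},
$$
where $C'$ does not depend on $K_3$. Fix $K_3$ so large that $2+C'/K_3<K_3/(4B)$. Since $\zeta\ge1$, the first bound is then strictly less than $K_3\zeta/(4B)=\lambda\delta/(4B)$.

Together with (B.8), this shows that $\theta_{t_1}$ lies in the interior of $\mathcal U$. Therefore $t_1=0$, and $X_{t_0}^{-1}(\Gamma)\subset\mathcal U$.

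**Step 4: the mass of $\Gamma$.** By Liouville's formula, the Jacobian determinant of $X_{t_0}^{-1}$ at $\theta_{t_0}$ is $\exp\int_0^{t_0}\Delta g_t(\theta_t)\,\mathrm dt$. The $i$-th term of $\Delta g_t$ is $\kappa\langle a,r_i\rangle\sigma''(z)$. By (A.3), (B.8) and (B.9),
$$
\int_0^{t_0}|\Delta g_t(\theta_t)|\,\mathrm dt\le C\lambda(1+b)^{\alpha-1}+1\le\frac{C\log T}{\delta}.
$$
The volume of $\Gamma$ is a positive constant, and $\|\theta\|\le C\lambda$ on $\mathcal U$. Assumption 3 therefore gives
$$
\rho_{t_0}(\Gamma)=\rho_0\big(X_{t_0}^{-1}(\Gamma)\big)\ge c\exp\Big(-C\lambda^\beta-\frac{C\log T}{\delta}\Big)\ge\exp\big(-C_0\delta^{-\beta}(\log T)^p\big).
$$
The last step uses $\beta\ge1$, $p\ge1$ and $\delta\le B$.

**Step 5: the potential on $\Gamma$.** Dividing (B.3) by $t_0-t$ and letting $t\uparrow t_0$ gives $\langle e,r_i(t_0)\rangle\le-\delta/2$. On $\Gamma$ we therefore have
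$$
\langle a,r_i(t_0)\rangle\le-\frac{\lambda\delta}2+B\le-\frac{\lambda\delta}4,\qquad\sigma(\langle w,u_i\rangle)\ge\frac\zeta2 .
$$
For large $T$, it follows that
$$
g_{t_0}(\theta)\le-\frac{\lambda\delta\zeta}{8}+1\le-\frac{\lambda\delta\zeta}{16}=-\frac{\delta^2\lambda^2}{16K_3}.
$$
Finally, $h/\delta\le\lambda-1\le\|\theta\|\le C\lambda$ on $\Gamma$. The lemma follows by choosing $c_0$ small enough. ∎

### B.3 Proof of Lemma 5

We follow the quotient $q(t)=g_t(\theta_t)/\|\theta_t\|^2$. For a fixed homogeneous potential such a quotient is monotone. This familiar fact also underlies the normalized margin of Lyu and Li (2020). Here we must control the effects of non-homogeneity and of the motion of $r$.

Let $E=\langle\theta,\nabla g_t(\theta)\rangle$ and $z_j=\langle w,u_j\rangle$. By (A.2),
$$
|2g_t(\theta)-E|=\Big|\sum_j\langle a,r_j\rangle\big(\sigma(z_j)-z_j\sigma'(z_j)\big)\Big|\le C\|\theta\| .
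$$
When $\|\theta\|\ge1$, (A.1) also gives $|E|+\|\phi(\theta)\|\le C\|\theta\|^2$. Using $\|\nabla g_t\|^2\|\theta\|^2\ge E^2$, we find for almost every $t$
$$
\dot q=\frac{\langle\dot r,\phi(\theta)\rangle}{\|\theta\|^2}+\frac{2g_tE-\|\nabla g_t\|^2\|\theta\|^2}{\|\theta\|^4}\le\frac{\langle\dot r,\phi(\theta)\rangle}{\|\theta\|^2}+\frac{E(2g_t-E)}{\|\theta\|^4}.
$$
Also, $\frac{\mathrm d}{\mathrm dt}\log\|\theta\|=-E/\|\theta\|^2$. Hence there is $C_1\ge1$ such that, as long as $\|\theta_t\|\ge1$,
$$
\dot q\le C_1\|\dot r\|+\frac{C_1}{\|\theta_t\|},\qquad\frac{\mathrm d}{\mathrm dt}\log\|\theta_t\|\ge-2q-\frac{C_1}{\|\theta_t\|}. \tag{B.10}
$$

Consider the maximal subinterval of $[t_0,t_0+\tau]$ starting at $t_0$ on which $q<-\gamma$ and $\|\theta_t\|>\|\theta_{t_0}\|/2$. On it, the second inequality in (B.10) gives
$$
\frac{\mathrm d}{\mathrm dt}\log\|\theta_t\|\ge2\gamma-\frac{2\gamma^2}3\ge\gamma .
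$$
So $\|\theta_t\|\ge e^{\gamma(t-t_0)}\|\theta_{t_0}\|$. The first inequality in (B.10) then gives
$$
q(t)\le-2\gamma+\frac\gamma3+\frac{C_1}{\gamma\|\theta_{t_0}\|}\le-\frac{4\gamma}3 .
$$
Both defining inequalities hold with room to spare, so the subinterval is all of $[t_0,t_0+\tau]$. ∎

### B.4 Proof of Proposition 1

Let $i$ attain the maximum in (B.1), and put $\delta=\|R_i(T)\|/T\le B$. Suppose that (B.1) fails with a constant $C=C_*\ge1$. Then
$$
\delta^{\beta+5}\,T>C_*V(T)(\log T)^p,\qquad\delta^3(\log T)^{1/\alpha}>C_* . \tag{B.11}
$$
In particular, $\delta\ge1/\log T$ for large $T$. Set $e=-R_i(T)/\|R_i(T)\|$ and
$$
\gamma=c_0\delta^2\le1,\qquad\eta=\frac{\gamma}{3C_1},\qquad\tau=\frac{C_0\delta^{-\beta}(\log T)^p+2\log T}{2\gamma}\le\frac{C(\log T)^p}{\delta^{\beta+2}} .
$$
The left side of (B.2) is at most
$$
C\delta^{-\beta-2}(\log T)^p+C\delta^{-\beta-4}V(T)(\log T)^p .
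$$
The first term is less than $\delta T/2$ for large $T$, because $\delta\ge1/\log T$. The second is less than $\delta T/2$ by (B.11) if $C_*$ is large. Thus Lemma 3 provides a time $t_0$, and Lemma 4 provides a set $\Gamma$.

If $C_*$ is large, the second inequality in (B.11) gives $(\log T)^{1/\alpha}/\delta\ge3C_1/\gamma^2$. Lemma 5 therefore applies to every characteristic that lies in $\Gamma$ at time $t_0$. We conclude that
$$
M(t_0+\tau)\ge\rho_{t_0}(\Gamma)\,e^{2\gamma\tau}\ge T^2 .
$$
Since $t_0+\tau\le T$, this contradicts (A.5) for large $T$. ∎

### B.5 Proof of Theorems 2 and 4

Hardy's inequality (Hardy et al., 1952, Theorem 327) states that
$$
\int_0^\infty\Big(\frac1T\int_0^T\psi\Big)^2\mathrm dT\le4\int_0^\infty\psi^2
$$
for every nonnegative $\psi\in L^2(0,\infty)$. Taking $\psi=\sqrt D$ and using Lemma 1, we get $\int_0^\infty G(T)^2T^{-2}\,\mathrm dT\le C$.

Let $t$ be large, and let $J=[e^{\sqrt{\log t}},\,t]$. Since $\int_J\mathrm dT/(T\log T)=\frac12\log\log t$, there is $T\in J$ with
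$$
\frac{G(T)^2\log T}{T}\le\frac{C}{\log\log t}. \tag{B.12}
$$
By (A.5),
$$
V(T)\le C\,G(T)\,\max_{s\le T}\sqrt{M(s)}. \tag{B.13}
$$

**Theorem 2.** Here $p=1$. By (A.5) and (B.13), $V(T)\le C(1+G(T)^2)$. So (B.12) gives
$$
\frac{V(T)\log T}{T}\le\frac{C}{\log\log t}.
$$
Since $\log T\ge\sqrt{\log t}$, Proposition 1 yields $\|R(T)\|/T\le C(\log\log t)^{-1/(\alpha+5)}$. Lemma 2 and the inequality $L(\rho_t)\le L(\rho_T)$ now give (3.1) for large $t$.

The remaining values $t\ge16$ are covered by enlarging $C$, since $L(\rho_t)-\ell(y)\le L(\rho_0)-\inf\ell$. Letting $t\to\infty$ and then taking the infimum over $y$ proves that $L(\rho_t)\to\inf\ell$.

**Theorem 4.** By (3.3), $\max_{s\le T}M(s)=O(T/(\log T)^{2p-1})$. Hence (B.12) and (B.13) give
$$
\frac{V(T)(\log T)^p}{T}=O\bigg(\Big(\frac{G(T)^2\log T}{T}\Big)^{1/2}\bigg)\longrightarrow0\qquad\text{as }t\to\infty .
$$
By Proposition 1, $\|R(T)\|/T\to0$ along these values of $T$. Lemma 2 and the monotonicity of the loss complete the proof. ∎

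## C Well-posedness and particle approximation (Proof of Theorems 1 and 3)

The right side of (3.2) is locally Lipschitz, so the system has a unique local solution. The loss is nonincreasing along it, so its residual $r^m$ is bounded, as in Lemma 1. By (A.1) the velocities grow at most linearly, and the solution is global. Its empirical distribution $\rho_t^m$ is a gradient flow in the sense of Section 2.

Almost surely, $\rho_0^m\to\rho_0$ weakly and the second moments converge. Fix such a realization. Then $\|\theta\|^2$ is uniformly integrable with respect to the measures $\rho_0^m$, and Lemma 1 holds with constants independent of $m$. In particular, the functions $r^m$ are uniformly bounded, and their derivatives are uniformly bounded in $L^2(0,T)$ for each $T$.

By the Arzelà–Ascoli theorem, every subsequence of $(r^m)$ has a further subsequence that converges locally uniformly to a continuous function $r$. Let $X_t^m$ and $X_t$ be the flow maps determined by $r^m$ and $r$. Along this subsequence, Grönwall's inequality shows that $X_t^m\to X_t$ locally uniformly on $\Theta$. It also gives $\|X_t^m(\theta)\|\le C_t(1+\|\theta\|)$, with $C_t$ independent of $m$. By (A.1) and uniform integrability,
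$$
f(\rho_t^m)=\int\phi\circ X_t^m\,\mathrm d\rho_0^m\longrightarrow\int\phi\circ X_t\,\mathrm d\rho_0\qquad\text{for every }t\ge0 .
$$
Thus $\rho_t=(X_t)_\#\rho_0$ satisfies $r(t)=\nabla\ell(f(\rho_t))$, so it is a gradient flow. This proves part 1 of Theorem 1.

Now suppose that $\beta=\alpha$. Choose a subsequence along which $\lim_{s\to\infty}L(\rho^m_s)$ tends to its limit superior in $m$, and extract a limiting flow $(\rho_t)$ as above. For every $t$, monotonicity of the loss gives
$$
\limsup_{m\to\infty}\ \lim_{s\to\infty}L(\rho^m_s)\le L(\rho_t).
$$
By Theorem 2, the right side tends to $\inf\ell$ as $t\to\infty$. Since $L\ge\inf\ell$, Theorem 3 follows. ∎
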